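\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PP{\mathcal{P}}
\def\Per{\mathrm{Per}}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks*}{Remarks}

\title{The Exact Freiman--Ruzsa Theorem for Arbitrary Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a finite set $A$ with $|A+A|\le K|A|$ in an abelian group of torsion $r$.
By the Freiman--Ruzsa theorem, $A$ lies in a coset of size at most $F(r,K)|A|$.
Even-Zohar and Lovett showed that $F(r,K)\le r^{2K-2}/(2K-1)$ when $r$ is an odd prime and $K\ge 8$.
For general $r$, the bound $r^{(2+o(1))K}$ was recently obtained by Jing, Kong and Roy, and announced by Fox and Pham.
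We determine the optimal $F(r,K)$ exactly, for every $r\ge3$ and every real $K\ge1$.
In particular, the bound of Even-Zohar and Lovett holds for all $r\ge3$ once $K\ge2$, and for all $K\ge 1$ once $r\ge5$.

\begin{flushleft}
\emph{Keywords:} sumset; doubling; bounded torsion; compression

\emph{MSC:} 11P70 (05D99)
\end{flushleft}
\end{abstract}

\section{Introduction}

For a non-empty subset $A$ of a finite abelian group, write $2A=A+A$, and let $\langle A\rangle$ be the \emph{affine span} of $A$, the smallest coset of a subgroup that contains it.
The ratios $|2A|/|A|$ and $|\langle A\rangle|/|A|$ are the \emph{doubling constant} and the \emph{spanning constant} of $A$.
With $\Z_r=\Z/r\Z$, we study the function
$$F(r,K)=\sup\left\{\frac{|\langle A\rangle|}{|A|}\;\Bigg|\;A\subseteq\Z_r^n,\;n\in\N,\;|2A|\le K|A|\right\}.$$
Every finite abelian group $G$ with $rG=0$ embeds in some $\Z_r^n$, so this accounts for all groups of torsion $r$.

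Ruzsa~\cite{ruzsa} proved that $F(r,K)\le K^2r^{K^4}$, and conjectured that $F(r,K)\le r^{CK}$ with $C$ absolute.
The basic example is the simplex $\{0,e_1,\dots,e_m\}\subseteq\Z_r^m$.
For $r\ge3$ its doubling constant is $K=(m+2)/2$ and its spanning constant is $r^{2K-2}/(2K-1)$.

The exponent $K^4$ was reduced to $2K^2-2$ by Green and Ruzsa~\cite{green_ruzsa}.
Green and Tao~\cite{green_tao} proved the conjecture for $r=2$ by means of compressions, and Even-Zohar~\cite{evenzohar} went on to compute $F(2,K)$ exactly.
For odd primes, large simplices are known to be extremal.

\begin{thm}[Even-Zohar and Lovett~\cite{ezl}]\label{ezl}
If $p$ is an odd prime and $K\ge8$, then $F(p,K)\le p^{2K-2}/(2K-1)$.
\end{thm}

For general torsion, Jing, Kong and Roy~\cite{jkr} recently proved Ruzsa's conjecture in the form $F(r,K)\le r^{(2+o(1))K}$, by combining the prime case with Sanders' structure theorem.
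They report that Fox and Pham announced the same estimate in 2024, and they leave open the sharp control of the $o(1)$ term.
Prime powers were considered earlier in the preprint~\cite{jing_roy}; see~\cite[Section 1.2]{jkr} for the history of that project.

Here we compute $F(r,K)$ for all $r\ge3$ and all $K$.
The answer is given by a list $\PP(r,m)$ of pairs $(\alpha,\beta)$, which record $|A|$ and $|2A|$ in units of $|\langle A\rangle|/r^m$.
Let $\PP(r,0)=\{(1,1)\}$. For $m\ge1$, let $\PP(r,m)$ consist of the following pairs.
\begin{itemize}
\item[(P1)] $\left(m+\frac kd,\;\binom{m+2}2-1+\frac{2k-1}d\right)$, for positive integers $d,k$ such that $d$ divides a power of $r$ and $2k-1\le d$. The simplex is the case $k=d=1$.
\item[(P2)] $\left(\frac{m+2}2,\;\frac{(m+1)(m+4)}4\right)$, if $r$ is even and $m\ge2$.
\item[(P3)] Only for $m=2$: the pair $\left(\frac74,\frac{17}4\right)$ if $2\mid r$, and the pair $\left(\frac53,4\right)$ if $3\mid r$.
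\item[(P4)] Only for $r=3$: the pairs $(\alpha,\alpha+3)$ with $\alpha\in(2,3]\cap\Z[\frac13]$ if $m=2$, and the pair $\left(3,\frac{26}3\right)$ if $m=3$.
\end{itemize}

\begin{thm}\label{main}
Let $r\ge3$ and $K\ge1$, and put $m=\lfloor2K\rfloor-2$. Then
$$F(r,K)\;=\;\sup\left\{\frac{K\,r^m}{\beta}\;\Bigg|\;(\alpha,\beta)\in\PP(r,m),\;\beta\le K\alpha\right\}.$$
\end{thm}

\begin{cor}\label{bounds}
For $r$, $K$ and $m$ as above,
\begin{equation}\label{steps}
\frac{r^m}{m+1}\;\le\;F(r,K)\;\le\;\frac{2r^m}{m+1}.
\end{equation}
If $K\ge2$ or $r\ge5$, then also
\begin{equation}\label{smooth}
F(r,K)\;\le\;\frac{r^{2K-2}}{2K-1}.
\end{equation}
Whenever $2K$ is an integer, \eqref{smooth} holds with equality for every $r\ge3$.
\end{cor}

Thus Theorem~\ref{ezl} extends to every torsion $r\ge3$, and for $r\ge5$ it needs no assumption on $K$.
Some assumption is necessary for $r=3,4$, as explained at the end of Section~\ref{valuesection}.
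Even for prime $r$, the estimate~\eqref{steps} gains a factor of order $r$ over Theorem~\ref{ezl} when $K$ is just below a half-integer.

The obstacle to compressions in composite torsion is that the Cauchy--Davenport inequality fails in $\Z_r$.
In Section~\ref{compsection} we get around it by compressing along a difference of \emph{least order}, where the inequality does hold, and by allowing the ambient group to change.
Together with the compressions of~\cite{ezl}, this reduces the problem to sets of an explicit form, which are analyzed in Section~\ref{valuesection}.

We need just one external result. Let $\Per(X)=\{g\mid X+g=X\}$ denote the \emph{period} of $X$.

\begin{thm}[Kneser~\cite{kneser}]\label{kneser}
Let $X,Y$ be non-empty subsets of a finite abelian group, and let $U=\Per(X+Y)$. Then $|X+Y|\ge|X+U|+|Y+U|-|U|$.
\end{thm}

In particular, if $X$ meets $k$ cosets of $U=\Per(2X)$, then
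\begin{equation}\label{kn}
|X|\le k|U|\qquad\text{and}\qquad|2X|\ge(2k-1)|U|.
\end{equation}
Hence if $0\in X$ and $|2X|<\frac32|X|$, then $2X$ is the subgroup $\langle X\rangle$.
We also use the pigeonhole fact that $2X=G$ whenever $X\subseteq G$ and $|X|>|G|/2$.

\section{Compressions in Groups of Torsion \texorpdfstring{$r$}{r}}\label{compsection}

Fix $r\ge3$. All groups below are finite, abelian and annihilated by $r$.
A set $A\subseteq G$ is \emph{generating} if $\langle A\rangle=G$.
We say that a generating set $A'\subseteq G'$ \emph{improves} a generating set $A\subseteq G$ if
$$|A'|=|A|,\qquad|2A'|\le|2A|,\qquad|G'|\ge|G|.$$
Elements of $\Z_q$ are represented by $0,\dots,q-1$.
For a cyclic subgroup $C\le G$ of order $q$, the \emph{$C$-compression} of $A\subseteq G$ is
$$A^C=\{(\gamma,t)\in(G/C)\times\Z_q\mid 0\le t<|A\cap\gamma|\}.$$
It has the same size as $A$, and lives in a group of the same order as $G$.

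\begin{lemma}\label{sumset}
Suppose that
\begin{equation}\label{cd}
|X+Y|\ge\min(q,|X|+|Y|-1)
\end{equation}
whenever $X,Y$ are non-empty intersections of $A$ with $C$-cosets. Then $|2A^C|\le|2A|$.
Condition~\eqref{cd} holds if every nonzero element of $(A-A)\cap C$ has order $q$.
\end{lemma}

\begin{proof}
The part of $2A^C$ above a coset $\gamma$ is an initial interval of $\Z_q$.
Its length is the largest value of $\min(q,|X|+|Y|-1)$ over those $X,Y$ for which $X+Y\subseteq\gamma$.
By~\eqref{cd}, this is at most $|2A\cap\gamma|$.

The second assertion is a case of Chowla's theorem~\cite{chowla}.
To deduce it from Theorem~\ref{kneser}, let $U=\Per(X+Y)\le C$.
If $U=C$ then $|X+Y|=q$. Otherwise the elements of $Y$ are distinct modulo $U$, and $|X+Y|\ge|X|+(|Y|-1)|U|$.
\end{proof}

A \emph{down-set} in $\Z_{q_1}\times\dots\times\Z_{q_n}$, where $n\ge0$ and all $q_i\ge2$, is a set closed under decreasing coordinates.
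Coordinate $i$ of a down-set is \emph{long} if the set contains $\lceil q_i/2\rceil e_i$, and \emph{short} otherwise.
A non-empty down-set is \emph{wrapped} if all its coordinates are long.
Reductions to down-sets go back to~\cite{bollobas_leader,green_tao}. The next one works for any torsion and keeps the set generating.

\begin{lemma}\label{downset}
Every generating set $A\subseteq G$ is improved by a generating down-set in which all coordinates of composite order are short.
\end{lemma}

\begin{proof}
We keep $A$ inside a group $\Pi\times Q$, where $\Pi$ is a product of cyclic groups, and maintain three properties.
\begin{itemize}
\item For every $z\in Q$, the fiber $\{p\in\Pi\mid(p,z)\in A\}$ is a down-set.
\item The projection of $A$ to $\Pi$ contains all unit vectors, and its coordinates of composite order are short.
\item The projection $S$ of $A$ to $Q$ is generating.
\end{itemize}
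We start with $\Pi=0$ and $Q=G$, and we are done when $Q=0$.

If $Q\ne0$, choose a nonzero $v\in S-S$ of least order $q$, and let $C\le Q$ consist of its multiples.
Every nonzero element of $(A-A)\cap C$ lies in $S-S$, so it has order exactly $q$.
By Lemma~\ref{sumset} we may pass to $A^C$, viewed in $(\Pi\times\Z_q)\times(Q/C)$.

The first property persists because, for $\gamma\in Q/C$, the size of $A\cap(\{p\}\times\gamma)$ is non-increasing in each coordinate of $p$.
The third is clear.
As for the second, the projection to $\Pi$ has not changed, and the new unit vector appears because two points of $\{0\}\times S\subseteq A$ differ by $v$.
If $q$ is composite, with a prime factor $\ell$, then the points of $A$ in any $C$-coset are distinct modulo $\ell C$.
There are therefore at most $\ell\le q/2$ of them, and the new coordinate is short.
\end{proof}

For $A\subseteq H\times\Z_q$, the \emph{slices} of $A$ are the sets $A_t=\{z\in H\mid(z,t)\in A\}$.
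We single out two shapes.
\begin{itemize}
\item A \emph{cone} is a set $(X\times\{0\})\cup(Y\times\{1\})$, where $X$ generates $H$, $0\in X\cap Y$ and $X+Y=X$.
\item A \emph{slab} is a set $(H\times\{0,\dots,k-1\})\cup(Y\times\{k\})$, where $2\le k<q$ and $Y\ne\emptyset$.
\end{itemize}
The following lemma adapts the $(e_i-v)$-compressions of Even-Zohar and Lovett~\cite{ezl}.

\begin{lemma}\label{shear}
Let $qH=0$ and $A\subseteq H\times\Z_q$, where $A_0$ generates $H$ and $0\in A_0\cap A_1$.
Suppose that $q$ is prime, or that $A_t=\emptyset$ for all $t\ge q/2$.
Then $A$ is improved by a cone or a slab in $H\times\Z_q$, and by a cone if $A_t=\emptyset$ for all $t\ge2$.
\end{lemma}

\begin{proof}
For $v\in A_0$, let $C$ consist of the multiples of $(-v,1)$.
Each $C$-coset has one point in each slice.
Sending $(\gamma,t)$ to the point of $\gamma$ in slice $t$ is an isomorphism, so we may regard $A^C$ as a subset of $H\times\Z_q$, obtained by pushing the points of each $C$-coset to its lowest slices.
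Condition~\eqref{cd} holds by Lemma~\ref{sumset} if $q$ is prime.
In the other case it holds because the last coordinates add as integers.

This operation preserves the hypotheses: $A_0$ can only grow, no point moves up, and $(0,1)$ stays because $(v,0)\in A$.
If it changes $A$, it decreases $\sum_t t|A_t|$.
So we reach a set that is fixed for every $v\in A_0$, which means
$$A_{t+1}+A_0\subseteq A_t\qquad(0\le t\le q-2).$$
In particular the slices are nested. If there are just two non-empty slices, this is a cone.
Otherwise $|A_1|\ge|A_0|$, so $A_1=A_0$ and $A_0+A_0=A_0$. Then $A_0=H$, and the set is a slab.
\end{proof}

We can iterate this by \emph{substitution}.
Take a cone with slices $X,Y$, and let $U=\langle Y\rangle$, so that $X$ is a union of $U$-cosets.
Suppose that $X'\subseteq H'$ contains $0$ and improves $X/U\subseteq H/U$.
Then the cone with slices $X'\times U$ and $\{0\}\times Y$ improves the given cone.
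Indeed, the sumset of a cone has size $|2X|+|X|+|2Y|$ if $q\ge3$, and $|2X|+|X|$ if $q=2$.

A \emph{tower} of height $j\ge0$ is a set
$$A=X_0\cup(e_1+X_1)\cup\dots\cup(e_j+X_j)\;\subseteq\;T\times\Z_r^j,$$
where $0\in X_i\subseteq T$, the \emph{base} $X_0$ generates $T$, and $X_i+X_l=X_i$ for $i<l$.
Thus $X_{i+1}\subseteq\Per(X_i)\subseteq X_i$.
Write $x_i=|X_i|$ and $y_i=|2X_i|$. Since $r\ge3$,
\begin{equation}\label{tower}
|A|=\sum_{i=0}^jx_i,\qquad|2A|=\sum_{i=0}^j\big(y_i+(j-i)x_i\big).
\end{equation}

\begin{lemma}[Reduction to Towers]\label{structure}
Every generating set is improved by a tower whose base is of one of the following types.
\begin{itemize}
\item[(a)] $X_0=T$, or $X_0$ is a slab in $T=H\times\Z_r$.
\item[(b)] $r=4$ and $|X_0|>|T|/2$.
\item[(c)] $r\ge6$ and $X_0$ is a wrapped down-set.
\end{itemize}
Moreover, every tower satisfies $|2A|/|A|\ge y_0/x_0+j/2$.
\end{lemma}

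\begin{proof}
Each type is preserved by taking the product with a group.
By substitution and induction on $|A|$, it is therefore enough to improve $A$ to a set of one of the three types, or to a cone in some $H\times\Z_r$.

Let $A$ be a down-set as in Lemma~\ref{downset}, in a nontrivial group.
If $r$ is prime, apply Lemma~\ref{shear} to any coordinate.
If some coordinate is short, enlarge its modulus to $r$, which changes neither $|A|$ nor $|2A|$, and apply Lemma~\ref{shear} to it.
Otherwise $r$ is composite and $A$ is wrapped. This is type (c), unless $r=4$, in which case $A\subseteq\F_2^n$.

It remains to show that a generating $A\subseteq\F_2^n$ with $|A|\le2^{n-1}$ is improved by a cone with $q=4$. We use induction on $n$.
After an affine change of coordinates, Lemma~\ref{shear} with $q=2$ turns $A$ into a cone with slices $X,Y\subsetneq H=\F_2^{n-1}$.
If $|X|>|H|/2$, then $|2A|=|H|+|X|>\frac32|H|$.
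Take a subgroup $W$ of index $2$ in $H$, and a set $0\in Z\subseteq W$ of size $|A|-|W|$.
The cone in $W\times\Z_4$ with slices $W,Z$ has at most $3|W|$ sums, so it improves $A$.
If $|X|\le|H|/2$, then by induction $X/\langle Y\rangle$ is improved by a cone with $q=4$.
Substitute it, and apply Lemma~\ref{shear} to its $\Z_4$ coordinate, which takes only the values $0$ and $1$.

For the last assertion, consider a tower with $x$ points, $y$ sums and a period of size $w$, so that $y\le w\binom{x/w+1}2$.
A further layer has at most $w$ points. After adding it, the doubling constant is at least
$$1+\frac y{x+w}\;=\;1+\frac yx-\frac{yw}{x(x+w)}\;\ge\;\frac yx+\frac12.\qedhere$$
\end{proof}

Bases of type (c) may mix several primes, and we do not compress them further.
Instead we bound their doubling constant from below, independently of $r$.
First, if a wrapped down-set $S\subseteq T$ meets $n$ cosets of a subgroup $U$, then
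\begin{equation}\label{few}
|T/U|\le2^{n-1}.
\end{equation}
To see this, let $T_i=U+\Z e_1+\dots+\Z e_i$ and $d_i=|T_i/T_{i-1}|\le q_i$.
If $d_i\ge2$, the points $te_i\in S$ with $1\le t\le\lceil d_i/2\rceil$ lie in distinct $U$-cosets within $T_i\setminus T_{i-1}$. Now multiply the inequalities $d_i\le2^{\lceil d_i/2\rceil}$.

Next, define a concave function and its slope by
$$f(L)=\min\left(1+\frac{3L}4,\;\frac{17}{12}+\frac L2\right),\qquad
\theta(L)=\begin{cases}3/4&0\le L\le5/3,\\1/2&L>5/3.\end{cases}$$

\begin{lemma}[Sums of Wrapped Down-Sets]\label{wrapped}
Let $S\subseteq T$ be a wrapped down-set and $L=\ln(|T|/|S|)$. For every non-empty down-set $B\subseteq S$,
$$|B+S|\;\ge\;f(L)|B|+\theta(L)(|S|-|B|).$$
In particular, $|2S|\ge f(L)|S|$.
\end{lemma}

\begin{proof}
Suppose first that $B=\{0\}$, and let $n=|S|$. By~\eqref{few}, $L\le\ln(2^{n-1}/n)$.
If $L\le5/3$, we need $3L\le n-1$. This is clear for $n\ge6$, and for $n=1,\dots,5$ it follows from $e^L\le1,1,\frac43,2,\frac{16}5$ respectively.
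If $L>5/3$, then $n\ge6$, and the required inequality $L\le n-\frac{11}6$ follows from $L\le n-1-\ln 6$.

For $B\ne\{0\}$ we use induction on the number of coordinates.
Write $T=H\times\Z_q$, choosing a coordinate along which $B$ has $k\ge2$ non-empty slices.
Let $\ell\ge k$ be the number of non-empty slices of $S$, so that $\ell-1\ge q/2$.
Measure sizes in units of $|S_0|$. Put $a=|S|\le q$ and $b=|B|\le a$, and let $\Sigma$ be the total size of the slices $k,\dots,q-1$ of $B+S$.
We will show that
\begin{equation}\label{gain}
D:=a-k+b\ln(q/a)\;\le\;\tfrac43\Sigma.
\end{equation}
This suffices. Indeed, let $L_0=L-\ln(q/a)$ be the parameter of the wrapped down-set $S_0\subseteq H$, and let $\theta_0=\theta(L_0)$.
For $t<k$, slice $t$ of $B+S$ contains $B_t+S_0$ (compare the level-set argument of~\cite{jkr}).
By induction and~\eqref{gain},
$$|B+S|\;\ge\;(f(L_0)-\theta_0)b+\theta_0k+\theta_0D\;=\;\big(f(L_0)+\theta_0(L-L_0)\big)b+\theta_0(a-b).$$
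The lemma follows, as $f$ is concave and $\theta_0\ge\theta(L)$.

To prove~\eqref{gain}, note that $(0,k-1)\in B$, and hence
\begin{equation}\label{top}
\Sigma\ge|S_1|+\dots+|S_{q-k}|.
\end{equation}

\emph{Case $k=\ell$.}
Let $z=(q-k)/(k-1)$, so that $0\le z\le q-k\le k-2$.
The slices of $S$ decrease, so~\eqref{top} gives $\Sigma\ge z(a-1)$.
Also $q=k+(k-1)z\le(k-z)(1+z+z^2/2)\le(k-z)e^z$. Therefore
$$D\;\le\;a-k+az+a\ln\frac{k-z}a\;\le\;a-k+az+(k-z-a)\;\le\;\Sigma.$$

\emph{Case $k<\ell$.}
Now~\eqref{top} gives $\Sigma\ge(a-1)(q-k)/(q-1)$.
Let $M=\min(q-k,\ell-1)$.
For $k\le t<k+M$, slice $t$ of $B+S$ contains $B_{\max(0,t-\ell+1)}$.
These sets are one or more copies of $B_0$, followed by an initial part of $B_1,\dots,B_{k-1}$.
Their average size is at least $b/k$, so $\Sigma\ge Mb/k$.

Put $c=\max(a,k)$. Since $b\le a$, we have $D\le c-k+b\ln(q/c)$.
The two bounds on $\Sigma$ yield
$$D\le\left(\frac{(c-k)(q-1)}{(c-1)(q-k)}+\frac kM\ln\frac qc\right)\Sigma=(1+\varepsilon)\Sigma,
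\qquad\varepsilon=\frac kM\ln\frac qc-\frac{(k-1)(q-c)}{(q-k)(c-1)}.$$
If $2k\ge q$, then $M=q-k$, and
$$\varepsilon\;\le\;\frac{q-c}{q-k}\left(\frac kc-\frac{k-1}{c-1}\right)\;\le\;\frac{c-2}{c(c-1)}\;<\;\frac13.$$
If $2k<q$, then $M\ge q/2$. Put $\kappa=k/q$, $\rho=q/c$ and $\lambda=4(1-\kappa)$.
Using $k-1\ge k/2$ and $(q-c)/(c-1)\ge\rho-1$, and then maximizing over $\rho$,
$$\varepsilon\le2\kappa\left(\ln\rho-\frac{\rho-1}\lambda\right)\le2\kappa\left(\ln\lambda-1+\frac1\lambda\right)\le2\kappa\,\frac{\lambda-1}4=\frac{\kappa(3-4\kappa)}2\le\frac9{32}<\frac13.$$
The third inequality holds because $\ln\lambda-1+1/\lambda$ vanishes at $1$ and has derivative at most $1/4$.
\end{proof}

\section{The Value of \texorpdfstring{$F(r,K)$}{F(r,K)}}\label{valuesection}

\begin{proof}(of Theorem~\ref{main})
We begin with the lower bound.
For each $(\alpha,\beta)\in\PP(r,m)$ there is a tower $A\subseteq G$ with $|A|=\alpha h$ and $|2A|\le\beta h$, where $h=|G|/r^m$.
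For $m=0$ take $A=G$. The other examples are listed below, and are checked by~\eqref{tower}.
\begin{itemize}
\item[(P1)] Let $T$ be a product of groups of prime order with $|T|=d$, and number its elements $0,\dots,d-1$ lexicographically.
Take $j=m$ and $X_0=\dots=X_{m-1}=T$, and let $X_m$ consist of the first $k$ elements, as in~\cite{ekp}.
The number of a sum is at most the sum of the numbers, so $y_m\le2k-1$.
\item[(P2)] Take $j=m$, $X_0=T=\Z_2$ and $X_1=\dots=X_m=\{0\}$.
\item[(P3)] Take $j=2$, $X_0=T$ and $X_2=\{0\}$, with $T=\F_2^2$ and $X_1=\F_2\times\{0\}$, or with $T=\F_3$ and $X_1=\{0\}$.
\item[(P4)] For $m=2$, take $j=1$, $T=\F_3^n$ with $n$ large, $|X_0|=\alpha3^{n-1}-1$ and $X_1=\{0\}$.
For $m=3$, take $j=2$, $T=\F_3^2$, $|X_0|=7$ and $X_1=X_2=\{0\}$.
\end{itemize}
Suppose $\beta\le K\alpha$. Following~\cite{evenzohar}, we thin out the set $A\times\Z_r^n$.
It has a generating subset of size $|A|+n$, and so for large $n$ it has one of size $\lceil\beta hr^n/K\rceil$.
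The doubling constant of this subset is at most $K$, and its spanning constant tends to $Kr^m/\beta$.

\medskip
For the upper bound, let $A\subseteq G$ be generating, with $|2A|\le K|A|$.
We may assume that $A$ is a tower as in Lemma~\ref{structure}. Put $u=m-j$.
Since $K<(m+3)/2$, the last part of that lemma gives
\begin{equation}\label{base}
y_0/x_0<(u+3)/2,\qquad\text{and hence}\qquad u\ge0.
\end{equation}
From now on, \emph{all sizes are measured in units of $|G|/r^m$}, unless stated otherwise. Thus $|T|=r^u$.
Let $N=|2A|$, so that
\begin{equation}\label{small}
2N<(m+3)|A|.
\end{equation}
Say that $(\alpha,\beta)\in\PP(r,m)$ \emph{covers} $A$ if $\beta\le N$ and $\beta/\alpha\le N/|A|$.
This holds, for instance, if $\beta\le N$ and $\alpha\ge|A|$.
A covering pair satisfies $\beta\le K\alpha$ and $|G|/|A|\le Kr^m/N\le Kr^m/\beta$, so our task is to find one.
The simplex pair covers $A$ unless
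\begin{equation}\label{below}
N<\binom{m+2}2,
\end{equation}
which we now assume.
We show below that $u\ge2$ is then impossible (Claim~\ref{claim2}), and so is $u=1$ if $r\ge4$ (Claim~\ref{claim1}).
In the remaining cases we find a covering pair (Claims~\ref{claim0} and~\ref{claim3}).

Two general estimates will be useful. Write $x=x_0$, $y=y_0$ and $w=|\Per(X_0)|$, and let $s=x_1+\dots+x_j\le jw$.
As $y_i\ge x_i$ and the $x_i$ are non-increasing, \eqref{tower} gives
\begin{equation}\label{N}
N\;\ge\;y+jx+\sum_{i=1}^j(j+1-i)x_i\;\ge\;y+jx+\frac{j+1}2\,s.
\end{equation}
Combine this with~\eqref{small}, where $|A|=x+s$. Eliminating $N$, we get
\begin{equation}\label{I}
2y+(j-u-3)x\;<\;(u+2)jw.
\end{equation}
Eliminating $s$, we get $(m+3)(2y+(j-1)x)<2(u+2)N$, and then by~\eqref{below},
\begin{equation}\label{II}
2y+(j-1)x\;<\;(u+2)\left(m+\frac2{m+3}\right).
\end{equation}

\begin{claim}[$u\ge2$]\label{claim2}
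The case $u\ge2$ does not occur.
\end{claim}

\begin{proof}
It suffices to show that $x\ge u+2$ and $2y\ge(u+2)^2$.
These contradict~\eqref{below} if $j=0$, and~\eqref{II} if $j\ge1$.
For types (a) and (b) they follow from $x>2r^{u-1}$ and $y\ge3r^{u-1}$.

For type (c), let $L=\ln(|T|/x)$.
By Lemma~\ref{wrapped} and~\eqref{base}, $f(L)<(u+3)/2=f(u+\frac16)$.
Hence $x>6^ue^{-u-1/6}>u+2$, where the last inequality reads $4.12\ldots>4$ at $u=2$ and follows by induction for larger $u$.
Since $f(L)e^{-L}$ is decreasing, also $y\ge r^uf(L)e^{-L}>(u+3)(u+2)/2$.
\end{proof}

\begin{claim}[$u=1$, $r\ge4$]\label{claim1}
If $r\ge4$, the case $u=1$ does not occur.
\end{claim}

\begin{proof}
Here $|T|=r$, $m=j+1$ and $y<2x$.
Suppose first that $X_0$ is a slab or that $2X_0=T$.
Then $y\ge4$ and $x>2$, and $j\ge1$ by~\eqref{below}.
Now~\eqref{II} gives
$$(j-1)(3-x)>2-\frac6{j+4},$$
which forces $x<3$ and $j\ge3$.
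It follows that $w\le\frac12$.
For a slab, this is because its period is then a proper subgroup of $H$, and $|H|=1$.
If $2X_0=T$, then $r=y<6$, so $w$ is an integer power of $2$ or $5$ that has the non-integer $x$ as a multiple.
Thus~\eqref{I} gives $8+(j-4)x<3j/2$, which is false for $j\ge3$ and $2<x<3$.

What is left is type (c) with $2X_0\ne T$.
Lemma~\ref{wrapped} gives $L=\ln(|T|/x)<4/3$ and $y>12e^{-4/3}>3$, so again $j\ge1$.
Let $X_0$ meet $n$ cosets of $U=\Per(2X_0)$.
By~\eqref{kn} and~\eqref{few}, $2n\le|T/U|\le2^{n-1}$, so $n\ge4$.
Moreover $y\ge(2n-1)|U|$, and hence $x=(n-\delta)|U|$ with $0\le\delta<\frac12$.
Since $w\le|U|$, inequality~\eqref{I} gives
$$j(n-3-\delta)<2-4\delta.$$
Therefore $n=4$ and $j=1$. But then $N\ge y+x>10|U|>|T|\ge6$, contrary to~\eqref{below}.
\end{proof}

In the last two claims we recognize the family (P1) as follows.
Suppose that $u=0$ or $r=3$, and that some non-empty $Z\subseteq T$ satisfies
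\begin{equation}\label{Z}
|A|=m+|Z|,\qquad N\ge\binom{m+2}2-1+|2Z|.
\end{equation}
Then $|2Z|<1$ by~\eqref{below}, and $|\Per(2Z)|=1/d$ for an integer $d$ that divides a power of $r$.
By~\eqref{kn}, a pair from (P1) covers $A$.

\begin{claim}[$u=0$]\label{claim0}
If $u=0$, then $A$ is covered by a pair from (P1), (P2) or (P3).
\end{claim}

\begin{proof}
By~\eqref{base}, $2X_0=T$, and so $m\ge1$ by~\eqref{below}.
If $X_{m-1}=T$, then~\eqref{Z} holds with $Z=X_m$.
Otherwise $U=\Per(X_{m-1})$ has index $d\ge2$ in $T$.
For the rest of this proof we measure the $x_i$ and $y_i$ in units of $|U|$.
Then $x_m\le y_m\le1$, while $x_i$ and $y_i$ are integers for $i<m$.
By~\eqref{tower} and summation by parts, the quantity $\Delta=((m+3)|A|-2N)/|U|$ equals
\begin{equation}\label{Delta}
\Delta=(m+1)x_m-\sum_{i=1}^{m-1}i(m-i)(x_{i-1}-x_i)-2\sum_{i=0}^m(y_i-x_i).
\end{equation}
It is positive by~\eqref{small}, and therefore
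$$(m-1)(x_0-x_{m-1})+2\sum_{i<m}(y_i-x_i)<m+1.$$
If $m\ge2$ then $x_0>x_{m-1}$, since otherwise $X_{m-1}=X_0=X_0+X_{m-1}=T$.
So for every $m\ge 1$ the first term is at least $m-1$, and the sum must vanish.
Thus $X_0,\dots,X_{m-1}$ are subgroups. In particular $X_0=T$, $X_{m-1}=U$ and $m\ge2$.
Now $(m-1)(d-1)<m+1$, so either $d=2$, or $d=3$ and $m=2$.

If $d=3$, then~\eqref{Delta} gives $x_2>\frac23$. Hence $y_2=1$, and $(\frac53,4)$ covers $A$.

If $d=2$, each of $X_1,\dots,X_{m-1}$ is $T$ or $U$.
Replacing them all by $U$ does not decrease $\Delta$ and does not increase $|A|$ or $N$, so it does not increase $N/|A|$ either.
We may therefore make this replacement, after which
$$\Delta=(m+1)x_m-(m-1)-2(y_m-x_m).$$
If $x_m>\frac12$, then $y_m=1$ and (P2) covers $A$.
If $x_m\le\frac12$, then $\Delta>0$ forces $m=2$, $x_2>\frac13$ and $2y_2<5x_2-1\le3x_2$.
So $2X_2$ is a subgroup of $U$ with $\frac13<y_2<\frac34$. Hence $y_2=\frac12$, and $(\frac74,\frac{17}4)$ covers $A$.
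\end{proof}

\begin{claim}[$u=1$, $r=3$]\label{claim3}
If $u=1$ and $r=3$, then $A$ is covered by a pair from (P1) or (P4).
\end{claim}

\begin{proof}
The base is of type (a), so $y=|T|=3$ and $2<x\le3$. By~\eqref{below}, $j\ge1$.
If $j=1$, then $6>N\ge3+|A|$, and the pair $(|A|,|A|+3)$ covers $A$. Assume then that $j\ge2$.

\emph{Case $x<3$.}
Here $w\le\frac13$, and~\eqref{I} gives $6+(j-4)x<j$, so $j=2$.
Write $x=3-gw$ with an integer $g\ge1$. Then~\eqref{small} reads
\begin{equation}\label{three}
gw+y_1+y_2<2x_1+3x_2.
\end{equation}
Suppose that $X_1\ne\Per(X_0)$, and let $V=\Per(X_1)$, so that $x_2\le|V|$.
If $X_1=V$ then $w\ge3|V|$, and otherwise $w\ge y_1\ge x_1+|V|$.
Either way $w+y_1\ge2x_1+2x_2$, contrary to~\eqref{three}.
Hence $x_1=y_1=w$, and $(g-1)w+y_2<3x_2$, which implies $g\le2$.
If $g=1$, then~\eqref{Z} holds with $Z=X_2$.
If $g=2$, then $x_2>w/2$ and so $y_2=w$. Now $N=9-w\ge\frac{26}3$ and $|A|\le3$, so $(3,\frac{26}3)$ covers $A$.

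\emph{Case $x=3$.}
By~\eqref{below} and~\eqref{N}, $\sum_{i=1}^j(j+1-i)x_i<\binom j2$.
So $x_{j-1}<1$, and $x_j\le|\Per(X_{j-1})|\le\frac13$.
If $j=2$, pick $z\in T\setminus X_1$ and let $Z=X_1\cup(z+X_2)$.
This union is disjoint and $|2Z|\le y_1+x_1+y_2$, so~\eqref{Z} holds.

It remains to rule out $j\ge3$.
Averaging in~\eqref{N} over $i<j$ only, we get $2N\ge j(3-x_j)+(j+2)|A|$. With~\eqref{small}, this gives
$$N>\tfrac14\,j(j+4)(3-x_j).$$
This contradicts~\eqref{below} if $j\ge4$, and also if $j=3$ and $x_3\le\frac19$.
So $j=3$ and $|\Per(X_2)|=\frac13$, and $x_1,x_2$ are multiples of $\frac13$.
If $x_1\ge\frac23$, then $y_1\ge1$ and $N\ge12+y_1+2x_1+2x_2\ge15$, contrary to~\eqref{below}.
If $x_1=x_2=\frac13$, then $N\ge\frac{41}3+x_3\ge\frac72\left(\frac{11}3+x_3\right)=\frac72|A|$, contrary to~\eqref{small}.
\end{proof}

The four claims exhaust all cases, and Theorem~\ref{main} follows.
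\end{proof}

\begin{proof}(of Corollary~\ref{bounds})
The simplex gives the lower bound in~\eqref{steps}.
Write $2K=m+2+t$ with $0\le t<1$, and let $(\alpha,\beta)\in\PP(r,m)$ satisfy $\beta\le K\alpha$.
The two upper bounds amount to
$$\frac K\beta\le\frac2{m+1}\qquad\text{and}\qquad\frac K\beta\le\frac{r^t}{m+1+t}.$$
For $m=0$ we have $K/\beta=1+t/2$, and $(1+t/2)(1+t)\le e^{3t/2}\le5^t$.

For (P1) and for the pairs $(\alpha,\alpha+3)$ we have $\beta\ge\alpha+\binom{m+1}2$, whence $K/\beta\le\frac{m+t}{m(m+1)}$.
This gives the first bound. It gives the second one if $(1+\frac tm)(1+\frac t{m+1})\le r^t$, which holds when $\frac1m+\frac1{m+1}\le\ln r$, and so when $m\ge2$ or $r\ge5$.

All other pairs have $m\ge2$ and $\beta\ge(m+1)(m+3)/4$, which gives the first bound.
Since $K(2K-1)r^{-t}$ decreases with $t$, the second bound need only be checked at $K=\beta/\alpha$, where it reads $2K-1\le\alpha r^t$.
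For (P2) we have $t=\frac m{m+2}\ge\frac12$ and $r\ge4$, so $\alpha r^t\ge m+2>2K-1$.
For the three remaining pairs it reads $\frac{27}7\le\frac74\,r^{6/7}$ with $r\ge4$, $\frac{19}5\le\frac53\,r^{4/5}$ with $r\ge3$, and $\frac{43}9\le3\cdot3^{7/9}$, all of which hold.

When $t=0$, none of this needs more than $r\ge3$, and the resulting bound matches the simplex.
\end{proof}

\begin{rmks*} (on small $K$)
\begin{enumerate}
\item
For $1\le K<\frac32$ the theorem gives $F(r,K)=K$.
Comparing derivatives at $K=1$ shows that~\eqref{smooth} fails just above $1$ when $\ln r<\frac32$.
So among all $r\ge3$, the bound~\eqref{smooth} holds on the whole range $K\ge1$ exactly when $r\ge5$.
\item
For $\frac32\le K<2$ it gives $F(r,K)=Kr/(2+1/d)$, where $d$ is the largest divisor of a power of $r$ with $d+1\le1/(2-K)$.
For example, $F(3,\frac74)=\frac94$, so the set $\{0,e_1,2e_1,e_2\}\subseteq\F_3^2$ exhibited in~\cite{ezl} is extremal.
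\end{enumerate}
\end{rmks*}

\section{Discussion}

Together with Even-Zohar's formula for $r=2$, Theorem~\ref{main} determines $F(r,K)$ for every torsion.
The arithmetic of $r$ turns out to matter little: by~\eqref{steps}, for $r\ge3$ it affects the answer by at most a factor of $2$.

Our compressions change the ambient group.
For this reason they do not classify the extremal sets, nor do they give the least doubling constant of a generating set of a given size in one prescribed group.
It would be interesting to settle these finer questions.
Another natural problem is to minimize $|A+B|$ for two different generating sets, as was done for $\F_2^n$ in~\cite{evenzohar}.

\end{document}
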